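\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[mathscr]{eucal}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathscr H}
\newcommand{\KK}{\mathscr K}
\newcommand{\RR}{\mathscr R}
\newcommand{\LL}{\mathscr L}
\newcommand{\W}{\mathcal W}
\newcommand{\Wt}{\tilde{\mathcal W}}
\newcommand{\CC}{\mathcal C}
\newcommand{\conv}{{\rm conv}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{rem}[equation]{Remark}
\newenvironment{rmk}{\begin{rem} \em}{\end{rem}}

\begin{document}

\title[Conserved quantities and closed formulae for Ricci solitons]
{Conserved quantities and closed formulae for cohomogeneity one Ricci solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}


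\begin{abstract}
We study the cohomogeneity one equations for shrinking solitons, expanding solitons, and
steady solitons of nonzero energy, when the isotropy representation is multiplicity free.
For a semisimple group we show that the only conserved quantities of exponential-polynomial
type are the polynomials in the known integral of the five-dimensional Bryant system. We also
classify the steady superpotentials of exponential type with no further hypothesis on the
orbit, and prove that the Bryant soliton can be written in classical functions only in
dimensions two and five.
\end{abstract}

\maketitle

\section{\bf Introduction}

Explicit Einstein metrics and Ricci solitons of cohomogeneity one usually come from some extra
structure in the underlying differential equations, such as a conserved quantity or a first
order subsystem. Dancer and Wang \cite{DW1} began a systematic search for such structure by
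treating the Einstein equations as a Hamiltonian flow on a zero level set. Betancourt de la
Parra, Dancer and Wang \cite{BDW} carried this approach over to gradient Ricci solitons. For
rotationally symmetric steady solitons they found conserved quantities in dimensions $2$ and
$5$, and deduced an elementary formula for the five-dimensional Bryant soliton. They also gave
examples of superpotentials, and showed that there are none whose Newton polytope has no null
vertex.

It is natural to ask how far these lists extend. The Painlev\'e analysis in \cite{BdP} singles
out the dimensions $k^2+1$, and especially $2$, $5$ and $10$, and explicit solitons were
expected there. Q.~S. Wang \cite{W} classified the steady superpotentials, finding one new
example, under the assumptions that the isotropy group is connected and that the scalar
curvature of the orbit involves every metric coefficient. For conserved quantities he discussed
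the limitations of the method of \cite{BDW}. We know of no earlier classification of the
conserved quantities, and of no dimension in which a closed formula for the Bryant soliton had
been ruled out.

In this paper we settle these questions in the setting of \cite{BDW}, where the principal orbit
$G/K$ has multiplicity free isotropy representation. In \S 4 we consider generalised first
integrals which are finite sums of exponentials with polynomial coefficients of any degree. If
$G$ is semisimple, we prove that {\em the only nonconstant ones are the polynomials in the
integral found in \cite{BDW} for the five-dimensional steady Bryant system} (Theorem
\ref{integrals}). This covers shrinking and expanding solitons, and steady solitons whose
energy $E$ is nonzero. In \S 5 we remove both of the above assumptions from the classification
of superpotentials (Theorem \ref{super}). No new example arises, in contrast to the Ricci-flat
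case, where disconnected isotropy groups do give further superpotentials (see \S 1 of
\cite{DW3}).

The absence of a conserved quantity does not prevent an individual solution from being
explicit. In \S 6, however, we prove that {\em the Bryant soliton can be written in classical
functions if and only if its dimension is $2$ or $5$} (Theorem \ref{closed}). Here any radial
coordinate may be used, and the classical functions include all that can be built from
algebraic operations, quadratures, solutions of linear differential equations and abelian
functions. In particular there is no such formula in dimension $3$, nor in dimension $10$. The
proof rests on two lemmas about a planar vector field, which are established in \S 3.

\section{\bf Basic Facts}

Let $G$ be a compact Lie group and $G/K$ an $n$-dimensional principal orbit whose isotropy
representation is a sum of $r$ pairwise inequivalent irreducible real summands, of dimensions
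$d=(d_1,\ldots,d_r)$. An invariant metric is obtained by scaling a background metric by
$e^{q_i}$ on the $i$th summand, and has scalar curvature
$$S=\sum_{w\in\W}A_w\,e^{w\cdot q},\qquad A_w\neq0 .$$
Let $\delta_1,\ldots,\delta_r$ be the standard basis of $\R^r$. The set $\W$ of {\em weights}
has the following properties (see \S 1 and \S 2 of \cite{DW3}).
\begin{enumerate}
\item[(S1)] Each weight is $-\delta_i$ (type I), $\delta_i-\delta_j-\delta_k$ (type II) or
$\delta_i-2\delta_j$ (type III), with distinct indices. For type I we have $A_w>0$.
\item[(S2)] If some weight has a negative $i$th entry, then $-\delta_i\in\W$.
\item[(S3)] If a type II vector is a weight, so are the other two with the same support.
\end{enumerate}
We put $\sigma(x)=\sum x_i$, so that $\sigma=-1$ on $\W$. If $G$ is semisimple then $\W$ spans
$\R^r$ (\cite{DW1}; see \S 1 of \cite{DW3}). Our arguments use only the form of $S$. So they
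apply also to products of Einstein manifolds of positive scalar curvature, and to circle
bundles over products of Fano K\"ahler-Einstein manifolds.

Consider the equation ${\rm Ric}(\bar g)+{\rm Hess}\,u+\frac{\epsilon}{2}\bar g=0$ for
$\bar g=dt^2+g_t$ and $u=u(t)$. By \S 3 of \cite{BDW}, its tangential and normal components
are equivalent to the flow on $\{\HH=0\}$ of the Hamiltonian
$$\HH=-e^{-\rho}\Big(\sum_i\frac{p_i^2}{d_i}+\phi\sum_ip_i+\frac{n-1}{4}\phi^2\Big)
-e^{\rho}(\tilde E+S).$$
Here $p_i,\phi$ are the momenta conjugate to $q_i,u$, and
$$\rho=\tfrac12\,d\cdot q-u,\qquad \tilde E=E+\epsilon(n+1-u)$$
for a constant $E$. In the steady case $E=\bar R+\dot u^2$, where $\bar R$ is the scalar
curvature of $\bar g$. Since $\bar R\geq0$ on a complete steady soliton \cite{Ch}, a complete
steady soliton which is not Ricci-flat has $E>0$.

It is convenient to diagonalise the kinetic term. We identify $c=(l,x)\in\R\times\R^r$ with
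the linear function $l\rho+\frac12x\cdot q$, write $e^c$ for its exponential, and set
$$\la x,x'\ra=\sum_i\frac{x_ix_i'}{d_i},\qquad |x|^2=\la x,x\ra,\qquad
[c,c']=ll'-\la x,x'\ra .$$
The covector $p\cdot dq+\phi\,du$ becomes $P=(\lambda,\pi)=(-\phi,\,2p+\phi d)$. Put
$\Wt=\W\cup\{0\}$, $A_0=\tilde E$ and $\hat w=(1,w)$. Then
\begin{equation}\label{K}
\KK:=4e^\rho\HH=[P,P]-4\sum_{w\in\Wt}A_w\,e^{2\hat w}.
\end{equation}
The Hamiltonian vector field $D$ of $\frac12\KK$ equals $2e^\rho\frac{d}{dt}$ on $\{\HH=0\}$,
and is given by
\begin{equation}\label{D}
Dc=[c,P],\qquad DP=4\sum_{w\in\Wt}A_w\,e^{2\hat w}\,\hat w-2\epsilon\, e^{2\rho}\,du .
\end{equation}

\section{\bf The Bryant system}

In this section $\epsilon=0$, $E\neq0$, $r=1$ and $\W\neq\emptyset$, so that $n\geq2$. We
write $\bar g=dt^2+h^2g_1$, with $g_1$ normalised so that $S=n(n-1)/h^2$. The basic example is
the unit sphere. In terms of $L=\dot h/h$ and $\xi=\dot\rho=nL-\dot u$ the soliton equations
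are
\begin{equation}\label{bryant}
\dot L=\frac Sn-\xi L,\qquad \dot\xi=-nL^2,\qquad \xi^2-nL^2=E+S .
\end{equation}
Put
$$k=\sqrt n,\qquad x=\frac{kL}{\xi},\qquad y=\frac{S}{E+S}.$$
Then $\xi^2=E/((1-y)(1-x^2))$, so $L$ and $\xi$ are algebraic functions of $x,y$. The point
$(x,y)$ moves with velocity $\xi/k$ times the vector field
$$V=(1-x^2)(y-kx)\,\partial_x+2xy(y-1)\,\partial_y .$$
Along any solution $x$ and $y$ are well defined outside a discrete set, and are nonconstant.
Indeed $S\neq0$ forces $L\not\equiv0$, so $\xi$, $S$ and $y$ are nonconstant and
$x^2\not\equiv1$. If $x$ were constant we would get $y=kx$, which is absurd. The trajectories
therefore solve
\begin{equation}\label{ode}
\frac{dy}{dx}=\psi(x,y):=\frac{2xy(y-1)}{(1-x^2)(y-kx)} .
\end{equation}

We first find the algebraic trajectories, by a residue count in the spirit of the index
theorem of Camacho and Sad \cite{CS}.

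\begin{lemma}\label{curves}
If $n\neq4$, the only irreducible algebraic curves in $\C^2$ which are invariant under $V$ are
the lines $x=\pm1$, $y=0$ and $y=1$.
\end{lemma}

\begin{proof}
These are the only invariant curves on which $x$ or $y$ is constant. Suppose there is another
one, let $\Gamma$ be the compact Riemann surface normalising it, and put $z=1/x$. On $\Gamma$
we have
\begin{equation}\label{abel}
\frac{dz}{z^2-1}=\frac{(yz-k)\,dy}{2y(1-y)},
\end{equation}
so we may define a meromorphic $1$-form by
$$\theta=\frac{y\,dz}{yz-k}=\frac{(z^2-1)\,dy}{2(1-y)} .$$
Let $N$ and $M$ be the degrees of $y$ and $z$. At a point of $\Gamma$, let $m$ denote the local
degree of $y$.

Where $z=\pm1$, the left side of (\ref{abel}) has residue $\pm\frac12{\rm ord}(z\mp1)$, so
$y\in\{0,1,\infty\}$. The residue of the right side is respectively $-\frac12km$,
$\frac12(k\mp1)m$ or $\pm\frac12m$. Comparing signs, we see that the zeros of $z^2-1$ are
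\begin{equation}\label{zeros}
(y,z)=(0,-1),\ (1,1),\ (\infty,\pm1),\quad\mbox{of orders } km,\ (k-1)m,\ m .
\end{equation}
Where $z\neq\pm1$ the left side of (\ref{abel}) is holomorphic, even if $z=\infty$. So the
remaining points with $y\in\{0,1,\infty\}$ have $(y,z)=(0,\infty)$, $(1,k)$ or $(\infty,0)$,
and in the first case $yz\to k$. Let $m_0,m_1,m_\infty$ be the sums of $m$ over the points of
these three kinds.

We claim that $m_0\leq1$. Otherwise there are two different Puiseux series $z_1(y),z_2(y)$
which solve (\ref{abel}) and have leading term $k/y$. Then
$$\frac{d}{dy}\log(z_1-z_2)=\frac{y(z_1^2+z_1z_2+z_2^2-1)-k(z_1+z_2)}{2y(1-y)}\sim\frac{k^2}{2y^2},$$
whereas the logarithmic derivative of a Puiseux series is $O(1/y)$.

The form $\theta$ can have poles only at points of the three kinds above and at the other poles
of $z$. At $(0,\infty)$, Eq.~(\ref{abel}) gives $z=k/y-2/k+o(1)$, so the second expression for
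$\theta$ shows that the residue is $\frac12(n-4)$. At $(1,k)$ and $(\infty,0)$ it gives the
residues $-\frac12(n-1)m$ and $-\frac12m$. At the other poles of $z$ we have $\theta\sim dz/z$,
and these contribute $-(M-m_0)$ in total. By the residue theorem,
$$2M=(n-2)m_0-(n-1)m_1-m_\infty .$$
As $M>0$, it follows that $m_0=1$ and $m_1=0$. On the other hand (\ref{zeros}) now gives
$$2M=k(N-1)+(k-1)N+(N-m_\infty)=k(2N-1)-m_\infty .$$
Hence $n-2=k(2N-1)$. So $k$ is rational, and therefore an integer, and it divides $k^2-2$.
This forces $k=2$.
\end{proof}

Let $\partial=\partial_x+\psi\,\partial_y$. A nonzero function $\mu$ is an {\em integrating
factor} if $\mu(dy-\psi\,dx)$ is closed, that is, if $\partial\mu+\psi_y\mu=0$. The two
equations in the next lemma are the usual conditions for a transverse affine or projective
structure (cf.\ \cite{Si}, \cite{Ca}).

\begin{lemma}\label{schwarz}
If $n\neq4$, neither of the equations
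$$\partial Q+\psi_yQ+\psi_{yy}=0,\qquad \partial R+2\psi_yR+\psi_{yyy}=0$$
has a solution which is algebraic over $\C(x,y)$. In particular there is no integrating factor
$\mu$ with $\mu_y/\mu$ algebraic.
\end{lemma}

\begin{proof}
We have $\partial_y\partial-\partial\partial_y=\psi_y\partial_y$. It follows that an
integrating factor gives a solution $Q=\mu_y/\mu$, and that a solution $Q$ gives a solution
$R=Q_y-\frac12Q^2$. The mean of the conjugates of an algebraic solution $R$ is again a
solution. So it suffices to exclude $R\in\C(x,y)$.

Expand $\psi=a_1y+a_2y^2+a_3y^3+\cdots$, where
$$a_1=\frac{2}{k(1-x^2)},\qquad a_2=a_1\Big(\frac1{kx}-1\Big),\qquad a_3=\frac{a_2}{kx}.$$
Near $x=0$ let $\tau=\big(\frac{1+x}{1-x}\big)^{1/k}=1+\frac{2x}{k}+\cdots$. Then
$\tau'=a_1\tau$, and
\begin{equation}\label{res}
{\rm Res}_{x=0}\,(a_2\tau)=\frac2n,\qquad {\rm Res}_{x=0}\,(a_3\tau^2)=\frac{2(4-n)}{n^2}.
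\end{equation}
Write $R=\sum_{j\geq m}R_j(x)y^j$ with $R_j$ rational and $R_m\neq0$.

If $m\geq0$, the coefficient of $y^0$ in the equation gives $(\tau^2R_0)'=-6a_3\tau^2$. This
contradicts (\ref{res}), because a derivative has no residue.

If $m<0$, the coefficient of $y^m$ gives $R_m=C\tau^{-m-2}$ with $C\neq0$. As $R_m$ is
rational, $(m+2)/k$ is an integer. This excludes $m=-1$. For $m\leq-2$ the coefficient of
$y^{m+1}$ gives
$$(\tau^{m+3}R_{m+1})'=-(m+4)\,C\,a_2\tau,$$
so $m=-4$ by (\ref{res}). Then $2/k$ is an integer, and $n=4$.
\end{proof}

For $n=4$ we recall the integration carried out in \S 6 of \cite{BDW}. Put $\alpha=h^2$ and
$\beta=\rho-\log\alpha$, so that $\dot\beta=\xi-2L$. Then
\begin{equation}\label{I}
I=e^\beta\big(E-(\xi-2L)^2\big)
\end{equation}
is conserved. The complex solutions with $I\neq0$ are
\begin{equation}\label{five}
e^\beta=-\frac IE\sinh^2\tau,\qquad \alpha=\frac{12}{E}\big((\tau+\kappa)\coth\tau-1\big),
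\end{equation}
where now $\tau=\frac12\sqrt E\,(t-t_0)$, and $t_0,\kappa$ are constants. The Bryant soliton
has $\kappa=0$.

\section{\bf Conserved quantities}

Let $\RR$ be the ring of finite sums $F=\sum F_c\,e^c$, where $c\in\R^{r+1}$ and the $F_c$ are
real polynomials in the momenta. This is the class of functions considered in \cite{BDW}. Let
$\RR^+$ be the larger ring in which the $F_c$ may also depend polynomially on $q$ and $u$. We
call $F$ a {\em generalised first integral} if $\{F,\HH\}$ lies in the ideal generated by
$\HH$. Equivalently $DF\equiv0$, where $\equiv$ denotes congruence modulo $\KK$. By (\ref{K}),
each congruence class contains exactly one element of degree at most $1$ in $\lambda$, which
we call {\em reduced}.

We begin with the steady case. If $z$ is orthogonal to $\W$, then $\la z,\pi\ra$ is conserved
by (\ref{D}), and we call it a {\em cyclic momentum}. The first step of the next proof uses the
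recursion of \cite{DW1} and \cite{BDW}. The idea of treating the extreme exponentials of the
potential one at a time is familiar from the study of Toda-like systems \cite{KT}. The linear
term $\ell$ is included for later use.

\begin{prop}\label{higher}
Let $\epsilon=0$, $E\neq0$ and $r\geq2$. Suppose that $F+\ell$ is a generalised first
integral, where $F\in\RR$ and $\ell$ is a linear form in $(q,u)$. Then $\ell=0$, and $F$ is
congruent to a polynomial in the cyclic momenta.
\end{prop}

\begin{proof}
We take $F$ to be reduced. By (\ref{D}),
$$D(F+\ell)=[\ell,P]+\sum_c[c,P]F_c\,e^c+4\sum_{c}\sum_{w\in\Wt}A_w(\partial_{\hat w}F_c)\,e^{c+2\hat w},$$
where $\partial_{\hat w}$ is a directional derivative in $P$. If $F=0$ the result is clear.
Otherwise let $\nu$ be a linear functional which is positive on every $\hat w$, and let $c$
minimise $\nu$ among the exponents of $F$. Reduction modulo $\KK$ replaces $[P,P]$ by terms on
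which $\nu$ is larger. So if $c\neq0$, then $[P,P]$ divides $[c,P]F_c$. This is impossible,
because $[P,P]$ is irreducible for $r\geq2$ and both factors have degree at most $1$ in
$\lambda$. Hence $c=0$ for every such $\nu$. We conclude that
\begin{equation}\label{seed}
F_0\neq0,\ \mbox{ and all exponents of $F$ lie in the cone generated by the }\hat w .
\end{equation}
The coefficient of $e^0$ now gives $[\ell,P]=0$, so $\ell=0$.

Let $w$ be a vertex of $\conv(\Wt)$, so that $\hat w$ spans an extreme ray of the cone. In the
identity $DF=\Phi\KK$ the exponents of $\Phi$ also lie in the cone. We may therefore keep only
the terms whose exponents are integer multiples of $2\hat w$. This shows that
$\sum_{j\geq0}F_{2j\hat w}\,e^{2j\hat w}$ is a generalised first integral of
$[P,P]-4A_we^{2\hat w}$. On the zero set of this Hamiltonian the integral equals the polynomial
$$G_w(P)=\sum_{j\geq0}F_{2j\hat w}(P)\Big(\frac{[P,P]}{4A_w}\Big)^j,$$
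and $P$ evolves with velocity $[P,P]\,\hat w$. Hence $\partial_{\hat w}G_w=0$. Thus $G_w$ is a
polynomial in $\pi-\lambda w$, and it agrees with $F_0$ on the null cone.

Since $E\neq0$, this applies to the vertex $0$, and gives a polynomial $G_0(\pi)$. Let $w$ be
any other vertex and let $\pi'\neq0$ be orthogonal to $w$. We evaluate $G_0=G_w$ along the
curve of null vectors
$$\lambda=|\pi'|\cosh s,\qquad \pi=\pi'+|\pi'|\,(\sinh s)\,w/|w| .$$
This equates a polynomial in $\sinh s$ with a polynomial in $\sinh s-|w|\cosh s$. The lowest
power of $e^s$ shows that they have the same degree $j$. If $j>0$, the ratio of the
coefficients of $e^{js}$ and $e^{-js}$ has modulus $1$ in the first polynomial, and modulus
$\big|\frac{1-|w|}{1+|w|}\big|^j<1$ in the second. So both polynomials are constant.

It follows that $G_0$ is invariant under translation along every vertex, hence along the span
of $\W$. That is, $G_0$ is a polynomial in the cyclic momenta. Now $F-G_0$ is a reduced
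generalised first integral with no term of exponent $0$, so it vanishes by (\ref{seed}).
\end{proof}

When $r=1$ the form $[P,P]$ factorises, and we use \S 3 instead.

\begin{prop}\label{one}
Let $\epsilon=0$, $E\neq0$, $r=1$ and $\W\neq\emptyset$. Let $F\in\RR$ and let $\ell$ be a
linear form in $(q,u)$.

$($i$)$ If $n\neq4$ and $F+\ell$ is a generalised first integral, then $\ell=0$ and $F$ is
congruent to a constant.

$($ii$)$ If $n=4$ and $F$ is a generalised first integral, then $F$ is congruent to a
polynomial in the integral $I$ of $(\ref{I})$.
\end{prop}

\begin{proof}
The Legendre transformation is $\lambda=2e^\rho\xi$, $\pi=-2ne^\rho L$. On $\{\HH=0\}$ the
function $h^{-2}$ is a constant multiple of the irreducible polynomial $\xi^2-nL^2-E$. So $F$
is congruent to a sum of {\em components} $e^{a\rho}h^b\,\Phi(L,\xi)$, with $\Phi$ polynomial,
indexed by $(a,b)\in\R\times(\R/2\Z)$. Differentiation along (\ref{bryant}) respects this
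grading. Hence each component is conserved, provided we add $\ell$ to the one of index $(0,0)$,
which is a rational function of $L,\xi$.

(i) Suppose the conclusion fails. Then either the component of index $(0,0)$ plus $\ell$, or
the logarithm of another component, is a nonconstant conserved quantity. It has the form
$a\rho+\Psi(L,\xi)$, where $a$ is a constant and $d\Psi$ is rational. If $a=0$, then $\Psi_y$
is an algebraic integrating factor for (\ref{ode}), contrary to Lemma \ref{schwarz}.

Suppose $a\neq0$. After eliminating $S$, the system (\ref{bryant}) is a vector field in the
$(L,\xi)$-plane with divergence $-2L-\xi$. Since $\dot\Psi=-a\xi$, this vector field preserves
$h^2e^{-\Psi/a}\,dL\wedge d\xi$. Contracting the two gives a closed form $\mu(dy-\psi\,dx)$ in
which $d\log\mu$ is algebraic. This again contradicts Lemma \ref{schwarz}.

(ii) Put $v=\xi-2L$, so that $\C(L,\xi)=\C(v,\alpha)$. By (\ref{five}) we have
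$v=\sqrt E\coth\tau$, and
$$\kappa=\Big(1+\frac{E\alpha}{12}\Big)\frac{\sqrt E}{v}-\tau$$
is conserved. The form $d\kappa$ is rational in $v,\alpha$, with a double pole along $v=0$.

Given a nonzero component, let $\Psi=\log(e^{a\rho}h^b\Phi)-a\log I$. This is a conserved
function of $v,\alpha$, and $d\Psi$ is rational with at most simple poles. The ratio
$d\Psi/d\kappa$ is a rational conserved quantity. It is constant, because the trajectories
(\ref{five}) are transcendental curves in the $(v,\alpha)$-plane. By the pole orders it is
zero. So the component is a constant multiple of $I^a$, and $(E-v^2)^a$ is a constant multiple
of $h^{b+2a}\Phi$. As $E-v^2$ is square free and prime to $\xi^2-4L^2-E$, the exponent $a$ is a
nonnegative integer.
\end{proof}

We can now treat all values of $\epsilon$, and allow polynomial dependence on $q$ and $u$. The
point is that to leading order the polynomial variables behave as parameters.

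\begin{thm}\label{integrals}
Suppose that $\W$ spans $\R^r$, as is the case when $G$ is semisimple, and that
$(\epsilon,E)\neq(0,0)$. Then every generalised first integral in $\RR^+$ is constant modulo
$\HH$, unless $\epsilon=0$, $r=1$ and $n=4$. In that case the generalised first integrals are,
modulo $\HH$, exactly the polynomials in $I$.
\end{thm}

\begin{proof}
Write $\RR^+=\RR[z]$, where $z=(q_1,\ldots,q_r,u-u_0)$. If $\epsilon\neq0$ we choose $u_0$ so
that $\tilde E=-\epsilon(u-u_0)$. Give the variables $z$ degree $1$ and the momenta degree $0$.
Give $e^{(l,x)}$ degree $0$ if $\epsilon=0$, and degree $-\frac12(l+\sigma(x))$ otherwise. Then
$\KK$ is homogeneous of degree $0$, and $D=D_0+D_1$, where $D_0$ has degree $0$ and $D_1$ has
degree $-1$. Explicitly, $D_1$ kills the exponentials, $D_1z=Dz$, and
$D_1P=-2\epsilon e^{2\rho}du$. Both $D_0$ and $D_1$ kill $\KK$. If we {\em freeze} $z$ at a real
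value for which $\tilde E\neq0$, then $\KK$ and $D_0$ become the constraint and the vector field
of the steady system with energy $\tilde E$.

Let $F$ be a nonzero reduced generalised first integral. Let $F'$ be its homogeneous part of
highest degree, and $F''$ its part of degree one less. Then
\begin{equation}\label{two}
D_0F'\equiv0,\qquad D_0F''+D_1F'\equiv0 .
\end{equation}
It suffices to show that $F'$ is congruent to one of the integrals in the statement, for we can
then subtract it and repeat the argument.

Suppose first that $(r,n)\neq(1,4)$. There are no nonzero cyclic momenta. So by Propositions
\ref{higher} and \ref{one}, $F'$ becomes a constant whenever $z$ is frozen, and thus $F'=G(z)$.
The second equation of (\ref{two}) then says that $F''+\ell$ is a generalised first integral of
the frozen system, where $\ell$ is the differential of $G$ at the frozen value. By the same
propositions $\ell=0$. Hence $G$ is constant.

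Now let $(r,n)=(1,4)$, and define $I$ by (\ref{I}) with $\tilde E$ in place of $E$. For general
$\epsilon$, the soliton equations are (\ref{bryant}) with $\frac\epsilon2$ added to $\dot L$
and to $\dot\xi$, and with $E$ replaced by $\tilde E$. They give
$2\ddot\beta+\epsilon=\tilde E-\dot\beta^2$, and hence
$$\dot I=\epsilon\,e^\beta\,(2\dot\beta-\dot\alpha/\alpha).$$
As $D_0I\equiv0$, this computes $\frac12e^{-\rho}D_1I$. By Proposition \ref{one}(ii) we have
$F'\equiv\sum_jG_j(z)I^j$. Comparison of components shows that the $G_j$ are rational in $z$.

Freeze $z$ at a generic value, and write the differential of $G_j$ there as
$\ell_1\beta+\ell_2\log\alpha$. Divide the second equation of (\ref{two}) by $2e^\rho$ and take
the component of index $(j,0)$. We find that, along each solution (\ref{five}) of the frozen
system, the form
$$I\Big(\ell_1\,d\beta+\ell_2\frac{d\alpha}{\alpha}\Big)
+j\epsilon\,G_j\,e^\beta\Big(2\,d\beta-\frac{d\alpha}{\alpha}\Big)$$
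is the differential of a meromorphic function of $\tau$. So it has no residues. Any $\tau_*>0$
is a zero of $\alpha$ for a suitable $\kappa$, and the residue there gives
$\tilde E\ell_2+j\epsilon\,G_j\sinh^2\tau_*=0$. Therefore $\ell_2=0$ and $j\epsilon\,G_j=0$.
The residue at $\tau=0$ then gives $\ell_1=0$. Hence every $G_j$ is constant, and if
$\epsilon\neq0$ then $G_j=0$ for $j>0$.
\end{proof}

\begin{rmk}
Neither hypothesis can be dropped. If $\epsilon=E=0$, then $\lambda+\sigma(\pi)$ is conserved
for every orbit. If $\W$ does not span $\R^r$, the steady system has cyclic momenta. For
$r\geq2$, Proposition \ref{higher} shows that these account for all its integrals in $\RR$.
For $r=1$ the orbit is then flat, as in the two-dimensional example of \cite{BDW}. We have not
classified the integrals of the non-steady system when $\W$ does not span.
\end{rmk}

\section{\bf Superpotentials}

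In this section $\epsilon=0$ and $E\neq0$. (For $\epsilon\neq0$ see \cite{W}.) A
{\em superpotential of exponential type} is a finite sum $f=2\sum_{c\in\CC}f_c\,e^c$, with real
constants $f_c\neq0$, such that $\HH$ vanishes on the graph of $df$. We discard additive
constants, so $0\notin\CC$. Define a bilinear map by $B(e^c,e^{c'})=[c,c']\,e^{c+c'}$. By
(\ref{K}) the condition on $f$ is
\begin{equation}\label{HJ}
B(f/2,f/2)=\sum_{w\in\Wt}A_w\,e^{2\hat w}.
\end{equation}

\begin{thm}\label{super}
Up to a permutation of the summands, the superpotentials of exponential type are the functions
$f=2e^\rho W$ in the following list. Summands which occur in no weight are unrestricted.
\begin{enumerate}
\item $\W=\emptyset$. Either $W=\pm\sqrt E$, or $W=ae^{x\cdot q/2}+be^{-x\cdot q/2}$ with
$|x|=1$ and $4ab=E$.
\item $\W=\{-\delta_1\}$, $d_1=4$, and $W=a+be^{-q_1}$ with $a^2=E$, $2ab=A_{-\delta_1}$.
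\item $\W=\{-\delta_i,\ \delta_1-2\delta_i:2\leq i\leq r'\}$, $d_1=1$, and
$$W=ae^{q_1/2}+be^{-q_1/2}+\textstyle\sum_i\gamma_i\,e^{q_1/2-q_i},$$
with $4ab=E$, $4b\gamma_i=A_{-\delta_i}$, $4\gamma_i^2=-d_iA_{\delta_1-2\delta_i}$.
\item $\W=\{-\delta_1,-\delta_2\}$, $d_1=d_2=2$, and
$$W=ae^{(q_1-q_2)/2}+be^{(q_2-q_1)/2}+\gamma e^{-(q_1+q_2)/2},$$
with $4ab=E$, $2b\gamma=A_{-\delta_1}$, $2a\gamma=A_{-\delta_2}$.
\item $\W=\{-\delta_1,-\delta_2,\delta_3-2\delta_1,\delta_3-2\delta_2\}$,
$(d_1,d_2,d_3)=(2,2,1)$, and $W$ is the function in $(4)$ plus
$\gamma'e^{q_3/2}(ae^{-q_2}-be^{-q_1})$, with
$2(b\gamma')^2=-A_{\delta_3-2\delta_1}$, $2(a\gamma')^2=-A_{\delta_3-2\delta_2}$.
\end{enumerate}
\end{thm}

Substitution shows that these are solutions. Cases (2)--(4), and (1) for $n=1$, are from
\cite{BDW}, and (5) is from \cite{W}. What is new is that the list is complete without the
hypotheses of \cite{W}. We use the polytope method of \cite{DW2} and \cite{W}, where versions
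of Lemma \ref{edges} appear under further assumptions.

Let $\Delta=\conv(\CC)$. By (\ref{HJ}) it contains every $\hat w$, $w\in\Wt$. The terms of $f$
on a face of $\Delta$ satisfy (\ref{HJ}) with the sum restricted to the $\hat w$ in that face.
In particular a vertex is non-null if and only if it is some $\hat w$. We shall also use that
the ring of exponential sums is a domain in which every factor of a monomial is a monomial.

\begin{lemma}\label{edges}
$($i$)$ Suppose that an edge with endpoints $c,c'$, where $c$ is null, contains exactly one
$\hat w$. Then it contains no further point of $\CC$. Either $c'=\hat w$ and $[c,\hat w]=0$
$($a {\em tangent}$)$, or $c'=2\hat w-c$ is null and $[c,\hat w]=[\hat w,\hat w]$
$($a {\em chord}$)$.

$($ii$)$ Every edge contains some $\hat w$. Hence an open half-space containing no $\hat w$
contains at most one vertex.

$($iii$)$ $\CC$ lies in the hyperplane $l=1$.
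\end{lemma}

\begin{proof}
On an edge leaving a null vertex $c$ in direction $v$, write the terms of $f/2$ as
$e^c\varphi$, where $\varphi=\sum_{t\geq0}\varphi_te^{tv}$. With
$\varphi'=\sum t\varphi_te^{tv}\neq0$, we have
\begin{equation}\label{edge}
B(e^c\varphi,e^c\varphi)=e^{2c}\varphi'\big(2[c,v]\varphi+[v,v]\varphi'\big).
\end{equation}

(i) Here (\ref{edge}) is a monomial, so $\varphi$ has two terms. Then (\ref{edge}) equals
$2[c,c']f_cf_{c'}e^{c+c'}+[c',c']f_{c'}^2e^{2c'}$, and exactly one of these terms vanishes.

(ii) If an edge contains no $\hat w$, its vertices are null and (\ref{edge}) vanishes. So
$[c,v]=[v,v]=0$, and the edge lies on the null line $\R c$. Take a $2$-face containing the edge.
Among the lines parallel to $\R c$ and distinct from it, let $y+\R c$ be the nearest which meets
$\CC$ in this face. The part of the left side of (\ref{HJ}) on that line is
$2[c,y]\sum_ttf_{tc}e^{tc}$ times the part of $f/2$ on it. The sum over $t$ has at least two
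terms, while the line contains at most one point $2\hat w$. So $[c,y]=0$. As this holds for all
such $2$-faces, $\Delta$ is orthogonal to $c$. But $[c,\hat0]\neq0$ for a nonzero null vector,
a contradiction. For the second statement, an open half-space containing two vertices contains
an edge.

(iii) Let $c=(l,x)$ be a vertex with $l\neq1$, so $c$ is null. By (ii), the tangent cone of
$\Delta$ at $c$ is the cone over the convex hull of the $\hat w$. So some edge at $c$ passes
through the vertex $\hat0$ of this convex hull. By (i), $l=[c,\hat0]$ is $0$ or $1$, and both are
impossible.
\end{proof}

From now on we regard $\Delta$ as a subset of $\R^r$ and write $e^x$ for $e^{x\cdot q/2}$. Then
$f=2e^\rho W$, the null points are the unit vectors, and (\ref{HJ}) becomes
$$B(W,W)=W^2-|\nabla W|^2=E+S,\qquad B(e^x,e^y)=(1-\la x,y\ra)\,e^{x+y},$$
where $\nabla e^x=xe^x$. By Lemma \ref{edges}(ii) there is at most one vertex with $\sigma<-1$.

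\begin{proof}[Proof of Theorem \ref{super}]
{\em Step 1: if $0$ is a vertex, we are in case} (1) {\em or} (2). On an edge at $0$, the
nearest point $y$ of $\CC\setminus\{0\}$ contributes a term $2f_0f_ye^y$ which cannot cancel.
So $y\in2\W$, and the edge ends in $\{\sigma\leq-2\}$. Thus there is at most one such edge. If
there is none, $W$ is constant. Otherwise $\Delta$ is a segment from $0$ to a unit vector $c$,
and $\W=\{w\}$ with $2w=y$. We have
$$E+A_we^{2w}=\Big(\sum_t(1-t)f_{tc}e^{tc}\Big)\Big(\sum_t(1+t)f_{tc}e^{tc}\Big),$$
and the right side contains a term $e^{tc}$ with $t\geq1$. Hence $c=y=2w$. By (S2) $w$ is of
type I, and we obtain case (2).

\smallskip
{\em Step 2: otherwise $\Delta$ has a chord with endpoints $\pm x$.} Let $\Omega$ be the open
convex set of linear functionals which are negative on $\W$. A generic $\nu\in\Omega$ attains its
maximum on $\Delta$ at a single vertex, which is null because the maximum is nonnegative. If two
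vertices occur in this way, some $\nu\in\Omega$ is maximal along an edge. The only point of $\Wt$
on that edge is $0$, so it is the required chord.

Suppose that only one vertex $x$ occurs. Then $\nu(x)\geq0$ on $\Omega$, so $-x$ lies in the cone
generated by $\W$, and $\sigma(x)>0$. Let $\Sigma$ be the smallest face of this cone containing
$-x$. A functional in $\bar\Omega$ which cuts out $\Sigma$ also cuts out a face $\Delta'$ of
$\Delta$, with $x\in\Delta'$ and $\Delta'\cap\Wt=\Sigma\cap\Wt$.

If $\dim\Sigma\geq2$, the line $\R x$ meets the relative interior of $\conv(\Sigma\cap\Wt)$, so
no edge at $x$ contains $0$. Each edge of $\Delta'$ at $x$ thus contains exactly one point $w$ of
$\Wt$, which is a weight, and $\la x,w\ra\in\{1,|w|^2\}$ is positive. But $-x/\sigma(x)$ lies in
the convex hull of these $w$, which is absurd.

If $\dim\Sigma=1$, then $\Delta'$ is an edge containing $0$ and one weight. Let its points of
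$\CC$ be $tx$ for $t=1>t_1>\cdots>t_N$. The leading term of the equation gives $t_1=-1$. Then
$N\geq2$, since the weight must appear. The exponents $0$, $(1+t_2)x$ and $2t_Nx$ are distinct and
all occur on the left side, while only two occur on the right. This is again absurd.

\smallskip
We fix such a chord, with $\sigma(x)\geq0$. Its terms are $W_0=ae^x+be^{-x}$, where $4ab=E$. If
$\Delta$ is this chord we are in case (1), so assume it is not. Put $s(y)=\la x,y\ra$,
$W_0'=ae^x-be^{-x}$ and $\LL=B(W_0,\cdot)$, so that
$$\LL e^y=a(1-s(y))\,e^{y+x}+b(1+s(y))\,e^{y-x}.$$
For a sum $U$ with exponents in $\{|s|\leq1\}$ we deduce the following.
\begin{enumerate}
\item[$(*)$] Each exponent $y$ of $U$ with $|s(y)|<1$ gives two terms $e^{y\pm x}$ of $\LL U$
which do not cancel. Moreover $\LL U=0$ if and only if $U=W_0'\chi$, where the exponents of
$\chi$ are orthogonal to $x$.
\end{enumerate}
Every edge at $x$ is a tangent or a chord, so $s\leq1$ on $\Delta$. If $\sigma(x)\neq1$ the same
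holds at $-x$, and $s\geq-1$. If $\sigma(x)=1$, the other edges at $-x$ lie in $\{\sigma=-1\}$,
so $\sigma\geq-1$ on $\Delta$. The other edges at $x$ are then tangents. In this case $\Delta$ is
the convex hull of $\pm x$ and some weights with $s=1$, so again $|s|\leq1$.

\smallskip
{\em Step 3: if $\sigma(x)>0$, we are in case} (3). Take a $2$-face containing the chord, and let
$U$ be the part of $W-W_0$ in this face on the nearest line parallel to $x$. Then $2\LL U$ is the
part of $S$ on this line, and has at most one term. By $(*)$ the exponents of $U$ have $s=\pm1$.
So they are endpoints of tangents at $\pm x$, and hence weights. As $\sigma$ is not constant on
the line, there is just one exponent $p$, and $p\mp x\in2\W$. Applying $\sigma$, we get
$\sigma(x)=1$ and $x=p-2w$, where $w$ is a weight orthogonal to $x$.

The entries of $p$ lie between $-2$ and $1$. So $x_i<0$ when $w_i>0$, and $x_i\geq0$ when
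$w_i<0$. Orthogonality therefore forces $w=-\delta_i$ and $p_i=-2$. After relabelling,
$x=\delta_1$, $d_1=1$ and $p=\delta_1-2\delta_i$. By the description of $\Delta$ above, every
vertex other than $\pm x$ spans a $2$-face with the chord, and so has this form.

Grade exponents by the height $-\sum_{i\geq2}y_i$. This lies between $0$ and $2$ on $\Delta$, and
vanishes only on the chord. The exponents of $S$ therefore have height at least $2$. If the
lowest part of $W-W_0$ had height less than $2$, it would be killed by $\LL$. This is impossible
by $(*)$, as $-x$ is the only point of $\Delta$ with $s=-1$. So $W=W_0+e^x\chi$, where the
exponents of $\chi$ lie in the convex hull of the $-2\delta_i$. Now
$S=4b\chi-e^{2x}|\nabla\chi|^2$. Hence these exponents are in $2\W$, and we obtain case (3).

\smallskip
{\em Step 4: if $\sigma(x)=0$, we are in case} (4) {\em or} (5). The chord is now the face on
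which $\sigma$ is maximal. Write $W=\sum_{j\leq0}W_j$, where $W_j$ has exponents in
$\{\sigma=j\}$. On the face $\{s=1\}$ the terms of $W$ have the form $e^x(a+U)$, and
$-e^{2x}|\nabla U|^2$ is part of $S$. Its terms with largest and smallest $\sigma$ show that
$\sigma=-1$ on all exponents of $U$. The face $\{s=-1\}$ is similar. So for $j\neq0,-1$ the
exponents of $W_j$ have $|s|<1$.

By $(*)$ and downward induction, $W_j=0$ for $j\notin\Z$, and $W_{-1}=W_0'\chi$ with $\chi$ as in
$(*)$. The terms with $\sigma=-2$ give
\begin{equation}\label{minus2}
S=2\LL W_{-2}-E\chi^2-(W_0')^2|\nabla\chi|^2 .
\end{equation}
The exponents of $\LL W_{-2}$ have $0<|s|<2$, and the others have $s\in\{0,\pm2\}$.

Suppose $\chi=0$. Then there are no tangents at $\pm x$, and the other chords at $\pm x$ end at
the unique vertex $c$ with $\sigma<-1$. So $\Delta$ is a triangle, $W=W_0+f_ce^c$, and
$\W=\{\frac12(c\pm x)\}$. These two weights are orthogonal, so both have type I by (S2) and (S3).
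Their squared lengths add up to $1$, which gives case (4).

Suppose $\chi\neq0$, and let $y$ be any vertex of the convex hull of its exponents. By
(\ref{minus2}), $y\pm x$ are weights. They have length greater than $1$, so are of type II or III.
We claim that $W_{-2}\neq0$. Otherwise $s\in\{0,\pm1\}$ on $\W$. As $|\delta_i|\leq1$ and
$x\neq\pm\delta_i$, this gives $x_i=0$ whenever $-\delta_i\in\W$. By (S2) and (S3), the weights
$y\pm x$ are then of type III with $-2$ in the same place. But then $|x|^2\leq\frac12$, a
contradiction.

By $(*)$ and (\ref{minus2}), $x$ is therefore a difference of two weights. So $y+x$ and $y-x$ are
congruent modulo $2$. After relabelling, $x=\delta_1-\delta_2$, $d_1=d_2=2$, and each $y$ is
$-\delta_j$ or $c_0+\delta_j$, where $j\geq3$ and $c_0=-\delta_1-\delta_2$. Note that $|c_0|=1$.

Since $W_{-2}\neq0$, there is a vertex $c$ with $\sigma<-1$. The vertices of $\Delta$ are $\pm x$,
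$c$ and the points $y\pm x$. Each $y\pm x$ has an edge along which $\sigma$ decreases, and this
must be a tangent from $c$. So $\la c,y\ra=1$. Hence $|y|>1$, and $y=c_0+\delta_j$.

By (S2) we have $-\delta_2\in\W$, so $c_0\in\CC$ by (\ref{minus2}). Write $c_0$ as a convex
combination of vertices. The coefficient of $c$ is positive, and the other vertices have
nonnegative $j$th entry, so the $j$th entry of $c$ is at most $0$. Then
$1=\la c,y\ra\leq\la c,c_0\ra$, which forces $c=c_0$. Thus $W=W_0+W_0'\chi+f_{c_0}e^{c_0}$.

Finally, the part of (\ref{minus2}) with $s=0$ is $E(\frac12|\nabla\chi|^2-\chi^2)$. A weight
occurring here would be some $c_0+\delta_j$. By (S3), $\delta_1-\delta_2-\delta_j$ would then be
a weight, but it is not in $\Delta$. So $|\nabla\chi|^2=2\chi^2$. At each vertex $y$ this gives
$|y|^2=2$, that is, $d_j=1$. If there were an edge at $y$, the nearest exponent $y'$ on it would
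have $\la y,y'\ra<2$, and the term $e^{y+y'}$ would not cancel. So $\chi$ is a monomial, and we
obtain case (5).
\end{proof}

\section{\bf Explicit Steady Solitons}

We return to the Bryant system, and first say what we mean by a closed formula. Consider towers
$$\C=K_0\subset K_1\subset\cdots\subset K_N$$
of differential fields of meromorphic functions on a disc in the $s$-plane. We require each step
to be a finite algebraic extension, or a strongly normal extension in the sense of Kolchin
\cite{Ko}. Following Umemura \cite{Um}, we call functions {\em classical} if, on some disc, they
lie in such a tower. Thus at each stage we may adjoin an algebraic function, an integral or an
exponential of functions already obtained. We may also adjoin the solutions of a linear
differential equation with such coefficients, or abelian functions with such arguments. In
particular Liouvillian, Bessel, hypergeometric and elliptic functions are classical.

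We need only the following property of each step.
\begin{enumerate}
\item[(P)] $K_{i+1}$ is finitely generated over $K_i$, and its $K_i$-linear derivations are
spanned over $K_{i+1}$ by those which commute with $d/ds$.
\end{enumerate}
For an algebraic step this is trivial. A strongly normal extension is finitely generated, and its
Galois group is an algebraic group over $\C$ whose dimension is the transcendence degree. The Lie
algebra of this group consists of the $K_i$-linear derivations commuting with $d/ds$
(\cite{Ko}, Chapter VI). Such derivations are independent over $K_{i+1}$ if they are independent
over $\C$, as one sees by commuting a shortest relation with $d/ds$. This gives (P).

\begin{thm}\label{closed}
Let $n\geq2$, $n\neq4$, and let $g_1$ be the round metric on $S^n$. Suppose that
$$\bar g=a(s)^2ds^2+h(s)^2g_1,\qquad u=u(s),$$
is a steady gradient Ricci soliton with $E\neq0$, defined for $s$ in some interval. Then $a$ and
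$h$ are not both classical. In particular, the Bryant soliton on $\R^{n+1}$, $n\geq1$, can be
written in classical functions of some radial coordinate if and only if $n+1$ is $2$ or $5$.
\end{thm}

The second half of the proof uses the Galois groups of higher variational equations as
obstructions. For this idea see \cite{Ca}, \cite{CW} and \cite{ALMP}.

\begin{proof}
The second statement follows from the first, together with the cigar $h=\tanh t$ and
(\ref{five}). Suppose then that $a,h\in K_N$. The first equation of (\ref{bryant}) expresses
$\xi$ in terms of $h$ and its derivatives, so the functions $x,y$ of \S 3 lie in $K_N$. They are
nonconstant, so by Lemma \ref{curves} they are algebraically independent over $\C$. The derivation
$(dx/ds)^{-1}d/ds$ restricts to $\partial$ on $\C(x,y)$, and we denote it by $\partial$ also.

Let $i$ be the least index such that $x$ and $y$ are both algebraic over $K_{i+1}$, and put
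$K'=K_{i+1}(x,y)$. Derivations extend uniquely to algebraic extensions, so (P) holds for $K'$
over $K_i$. We claim that one of the commuting derivations $\eta$ satisfies
\begin{equation}\label{transverse}
\eta y\neq\psi(x,y)\,\eta x .
\end{equation}

If not, equality holds for every $K_i$-linear derivation of $K'$. Then $x,y$ are algebraically
dependent over $K_i$. As they are not both algebraic over $K_i$, their relations are generated by
one irreducible polynomial $\Phi$ over $K_i$, and some $K_i$-linear derivation has $\eta x\neq0$.
Applying it to $\Phi(x,y)=0$, we get $V\Phi=\Lambda\Phi$ for a polynomial $\Lambda$ over $K_i$.
Here $V$ acts trivially on the coefficients. Normalise one coefficient of $\Phi$ to be $1$. Some
other coefficient is not in $\C$, since $x,y$ are independent over $\C$. It therefore takes
infinitely many values under the homomorphisms to $\C$ of the $\C$-algebra generated by the
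coefficients of $\Phi$ and $\Lambda$. This gives infinitely many pairwise non-proportional
complex polynomials $\Phi$, of bounded degree, with $\Phi$ dividing $V\Phi$. But by Lemma
\ref{curves} every such polynomial is a constant times a product of powers of $x\pm1$, $y$ and
$y-1$. This proves (\ref{transverse}).

The derivation $\tilde\eta=\eta-(\eta x)\partial$ of $K'$ kills $x$ and commutes with $\partial$.
Put $y_j=\tilde\eta^jy\in K'$, so that $y_1\neq0$. The formal series
$Z=\sum_{j\geq1}y_j\zeta^j/j!$ satisfies
\begin{equation}\label{var}
\partial Z=\psi(x,y+Z)-\psi(x,y).
\end{equation}
Let $M_j=\C(x,y,y_1,\ldots,y_j)$. We shall show that $M_j$ has transcendence degree $j$ over
$M_0$ for all $j\geq3$. This is a contradiction, because $K'$ is finitely generated over $\C$.

We begin with $j=3$. Put $I_1=y_2/y_1$ and $I_2=y_3/y_1-\frac32I_1^2$. By (\ref{var}),
$$\partial y_1=\psi_y\,y_1,\qquad \partial I_1=\psi_{yy}\,y_1,\qquad
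\partial I_2=\psi_{yyy}\,y_1^2 .$$
If $y_1$ were algebraic over $M_0$, then $1/y_1$ would be an algebraic integrating factor,
contrary to Lemma \ref{schwarz}. Suppose next that $I_1,I_2$ are algebraically dependent over
$M_1$. Ostrowski's theorem says that integrals of elements of a differential field, in an
extension with the same constants, are algebraically dependent over it only if a nontrivial
constant linear combination of them lies in the field (\cite{Ko}, Chapter VI). So some
$c_1I_1+c_2I_2$ lies in $M_0(y_1)$. Expand it as a Laurent series $\sum\Theta_ly_1^l$ over $M_0$
and apply $\partial$. We get
$$\partial\Theta_1+\psi_y\Theta_1=c_1\psi_{yy},\qquad
\partial\Theta_2+2\psi_y\Theta_2=c_2\psi_{yyy}.$$
Lemma \ref{schwarz} gives $c_1=c_2=0$, a contradiction. So $M_3$ has transcendence degree $3$
over $M_0$.

For general $j$, Eq.~(\ref{var}) shows that $Z,Z^2,\ldots,Z^j$ satisfy a linear system over
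$M_0$ modulo $\zeta^{j+1}$. Their coefficients form a fundamental matrix, namely the matrix of the
substitution $\zeta\mapsto Z$. Hence $M_j$ is a Picard-Vessiot extension of $M_0$. The dimension
of its Galois group equals the transcendence degree, and restriction to $M_3$ is surjective on
Galois groups (\cite{PS}, Chapter 1). A Galois automorphism multiplies the fundamental matrix by
a constant matrix, which is again the matrix of a substitution. So the Lie algebra
$\mathfrak g_j$ of the group consists of vector fields $\sum_{l=1}^jc_l\zeta^l\partial_\zeta$,
with $c_l\in\C$, taken modulo $\zeta^{j+1}$. Truncation maps $\mathfrak g_j$ onto
$\mathfrak g_3$.

Since $\dim\mathfrak g_3=3$, the algebra $\mathfrak g_j$ has elements with leading terms
$\zeta\partial_\zeta$, $\zeta^2\partial_\zeta$ and $\zeta^3\partial_\zeta$. The bracket of
$\zeta^2\partial_\zeta$ with $\zeta^l\partial_\zeta$ is $(l-2)\zeta^{l+1}\partial_\zeta$. So every
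leading order from $1$ to $j$ occurs, and $\dim\mathfrak g_j=j$, as required.
\end{proof}

\begin{rmk}
Theorem \ref{closed} makes no assumption of smoothness at the origin or of completeness. It
therefore also applies to the singular steady solitons with $E\neq0$ discussed in \S 6 of
\cite{BDW}: their analogues in the other dimensions $n+1\geq3$ have no closed form. In dimension
$10$, which is singled out by the Painlev\'e test \cite{BdP}, the two obstructions are that
$n-2=7$ is not a multiple of $k=3$, and that the second residue in (\ref{res}) is $-10/81$.
\end{rmk}

\end{document}
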